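\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\TV{\mathrm{TV}}\def\sgn{\operatorname{sgn}}\def\eps{\varepsilon}\def\vp{\varphi}

\title{Optimal rates of absolute regularity for\\ semi-contractive GARCH-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Doukhan and Neumann proved that semi-contractive GARCH and INGARCH processes of order $(p,q)$ are absolutely regular with coefficients $O(\rho^{\sqrt n})$. We show that their assumptions give the geometric rate $O(\rho^n)$, also when the dynamics vary in time. For order $(1,1)$ we determine the best possible $\rho$ in the limits of weak and of strong feedback. We then allow an arbitrary modulus of continuity for the conditional distributions. A Dini condition is necessary and sufficient for all resulting models to be absolutely regular, and for every modulus we find the optimal rate up to a linear change of time. Absolute regularity itself requires no drift condition: boundedness in probability is enough. The upper bounds come from a block coupling combined with occupation times.
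\end{abstract}

\section{Introduction}

In the ARCH and GARCH models of Engle (1982) and Bollerslev (1986), and in their integer-valued analogues (INGARCH), each observation is drawn from a law whose parameter is computed recursively from the past:
\[
Y_t\mid\mathcal F_{t-1}\sim Q(\lambda_t),\qquad
\lambda_t=f(Y_{t-1},\dots,Y_{t-p};\lambda_{t-1},\dots,\lambda_{t-q}).
\]
Such a model is \emph{semi-contractive} if $f$ is a contraction in its last $q$ arguments. The dependence on the observations may be discontinuous, as it is in threshold models. Under semi-contraction, a geometric drift condition and a similarity condition on $Q$, Doukhan and Neumann (2019, Theorem~2.1) proved that the stationary process $(Y_t)_t$ is absolutely regular with $\beta_n=O(\rho^{\sqrt n})$. They attributed this rate to the lack of full contraction, and they conjectured that their results extend to time-varying $f$.

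We prove that the same three conditions imply
\begin{equation}\label{geo}
\beta_n=O(\rho^n)\quad\text{for some }\rho<1,
\end{equation}
for all orders, for all families $Q$, and for time-varying dynamics. We then answer three further questions.

\emph{What is the best $\rho$?} Let $p=q=1$, and let $c$ and $\kappa$ be the contraction and drift factors. Put $\tau(x)=1/\log(1/x)$, so that $x^n=e^{-n/\tau(x)}$. One might expect $\rho$ to approach $\max(c,\kappa)$ when the feedback is weak. In fact the two time constants add: the worst case of $\tau(\rho)$ is always at least $\tau(c)+\tau(\kappa)$, and it tends to this value. For strong feedback it grows exponentially, and we find the exact exponent (Theorem~\ref{T3}).

\emph{How regular must $Q$ be?} Let $\omega$ be a modulus of continuity of $\lambda\mapsto Q(\lambda)$, for the total variation distance or for the squared Hellinger distance. The exact condition is $\int_0^1\omega(u)\,du/u<\infty$. To every $\omega$ we attach an explicit rate $r$. All models with geometric drift satisfy $\beta_n\le Cr(n/L)$, and some model satisfies $\beta_n\ge r(Ln)/C$ for all $n$ (Theorems~\ref{T1} and~\ref{T2}).

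\emph{Is the drift condition needed?} It is needed only for rates. Every solution that is bounded in probability, stationary or not, is absolutely regular.

Geometric mixing was known under stronger or more specific assumptions. For GARCH(1,1) models with smooth noise see Carrasco and Chen (2002). For count processes under full contraction see Neumann (2011, 2021) and Davis and Liu (2016), and for the non-stationary case of order $(1,1)$ see Doukhan, Leucht and Neumann (2022). Truquet (2020) treats categorical series. Lu and Zhu (2026) recently obtained \eqref{geo} beyond full contraction for softplus models of order $(1,1)$ with infinitely divisible $Q(\lambda)$. Doukhan, Neumann and Truquet (2023) extended the semi-contractive theory to random environments, with a coupling bound that still contains the square root.

Our proofs use ideas from two other areas. Hairer, Mattingly and Scheutzow (2011) and Kapica and \'Sl\k{e}czka (2011) combine drift with asymptotic coupling to get exponential convergence of Markov chains in weak metrics, and the argument for \eqref{geo} is in their spirit. For chains of infinite order, Bressaud, Fern\'andez and Galves (1999) derived rates from a coupling that restarts after each mismatch. Square-summable variations were introduced by Johansson and \"Oberg (2003), and block couplings with Hellinger estimates by Johansson, \"Oberg and Pollicott (2012). In that setting Gallesco, Gallo and Takahashi (2018) proved absolute regularity, and Gallesco and Takahashi (2022) gave upper bounds for the rates.

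As in Doukhan and Neumann (2019), two copies of the process make repeated attempts to coalesce. Their attempts all have length of order $\sqrt n$, whereas ours stop once a mismatch is found. Between attempts, at least one copy lies outside a fixed good set. The total waiting time is therefore bounded by two occupation times, each of which involves only one copy. This separates the effect of recurrence from that of the modulus $\omega$.

Section~\ref{S2} contains the assumptions. The coupling is defined in Subsection~\ref{S21} and illustrated in Subsection~\ref{S22}. The results are stated in Subsection~\ref{S23}, and some consequences in Subsection~\ref{S24}. Section~\ref{S3} contains the proofs.

\section{Assumptions and main results}\label{S2}

Let the observations take values in a standard Borel space and the parameters in a closed set $\Lambda\subseteq\R^d$. Given probability kernels $Q_t$ and measurable maps $f_t$, a \emph{solution} is a process indexed by $\N_0$ or $\Z$ with
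\begin{equation}\label{model}
Y_t\mid\mathcal F_{t-1}\sim Q_t(\lambda_t),\qquad
\lambda_t=f_t(Y_{t-1},\dots,Y_{t-p};\lambda_{t-1},\dots,\lambda_{t-q}).
\end{equation}
Here $\mathcal F_{t-1}$ is generated by $Y_v$, $v<t$, and $\lambda_v$, $v\le t$. The \emph{state}
\[
X_t=(Y_{t-1},\dots,Y_{t-p+1};\lambda_t,\dots,\lambda_{t-q+1})
\]
is a Markov chain. A solution on $\N_0$ starts from an arbitrary $X_0$, and $\P_{t,x}$ denotes the law of the solution started from $X_t=x$. We write $\|x\|$ for the largest norm of the $\lambda$-components of $x$. The model is \emph{homogeneous} if $Q_t$ and $f_t$ do not depend on $t$. Put $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ and
\[
\beta_n=\sup_k\TV\Big(\P^{((Y_t)_{t\le k},(Y_t)_{t\ge k+n})},\ \P^{(Y_t)_{t\le k}}\otimes\P^{(Y_t)_{t\ge k+n}}\Big).
\]

Doukhan and Neumann (2019) work with real observations and nonnegative parameters. Their conditions, which we read as holding for all states and uniformly in $t$, are as follows.
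\begin{itemize}
\item[\bf(A1)] $\E_{t,x}V_0(X_{t+1})\le\kappa V_0(x)+a_0$, where $\kappa<1$ and $V_0(x)$ is a linear combination with positive weights of the components of $x$. In the GARCH case the $Y$-components are squared.
\item[\bf(A2)] $|f_t(y;\lambda_1,\dots,\lambda_q)-f_t(y;\lambda_1',\dots,\lambda_q')|\le\sum_ic_i|\lambda_i-\lambda_i'|$, where $c=\sum_ic_i<1$.
\item[\bf(A3)] $\TV(Q_t(\lambda),Q_t(\lambda'))\le1-e^{-\delta|\lambda-\lambda'|}$.
\end{itemize}

We weaken all three. A \emph{modulus} is a nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$ and $\omega(u)>0$ for $u>0$. We use the two affinities
\[
A_1(\mu,\nu)=\int d\mu\wedge d\nu=1-\TV(\mu,\nu),\qquad A_2(\mu,\nu)=\int\sqrt{d\mu\,d\nu}.
\]
\begin{itemize}
\item[\bf(B1)] (\emph{Drift condition}) There are $b<\infty$, a measurable function $V\ge1$ such that $\|x\|$ is bounded on each set $\{V\le K\}$, and a concave unbounded function $\vp\colon[0,\infty)\to[0,\infty)$ with $\vp(0)=0$, such that for all $t$ and $x$
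\[
\E_{t,x}V(X_{t+1})\le V(x)-\vp(V(x))+b.
\]
\item[\bf(B2)] (\emph{Semi-contractive condition}) There are $M<\infty$ and $\gamma\in(0,1)$ with the following property. If the recursion is started at time $t$ from states $x,x'$ with equal $Y$-components and is fed the same observations, then $|\lambda_{t+k}-\lambda'_{t+k}|\le M\gamma^k\|x-x'\|$ for all $k\ge0$.
\item[\bf(B3)] (\emph{Similarity condition}) For some $s\in\{1,2\}$ and some modulus $\omega$,
\[
A_s(Q_t(\lambda),Q_t(\lambda'))\ge e^{-\omega(|\lambda-\lambda'|)}\quad\text{for all }t,\lambda,\lambda'.
\]
\item[\bf(D)] (\emph{Dini condition}) $\int_0^1\omega(u)\,du/u<\infty$.
\end{itemize}
Let $G$ solve $G'=\vp(G)$ with $G(0)=1$. For $n\in\N$ define
\begin{equation}\label{rate}
R(n)=\Big(\int_0^{e^{-n}}\frac{\omega(u)}u\,du\Big)^{1/s},\qquad
r(n)=\max_{1\le k\le n}\big(R(k)\wedge e^{-1}\big)^{n/k},
\end{equation}
and put $r(x)=r(\lceil x\rceil)$ for real $x>0$.

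\begin{rem}\label{R1}
(A1) gives (B1) with $V=1+V_0$, $\vp(v)=(1-\kappa)v$ and $b=a_0+1-\kappa$. By induction on $k$, (A2) gives (B2) with $M=1$ and any $\gamma\in(0,1)$ such that $\gamma^q\ge c$. Finally, (A3) is (B3) with $s=1$ and $\omega(u)=\delta u$.
\end{rem}

\begin{rem}\label{R2}
Let $\psi=\log(1/r)$. Then $\psi(n)$ is nondecreasing and $\psi(n)/n$ is nonincreasing. Under (D) we have $r(n)\to0$, and otherwise $r\equiv e^{-1}$. If $\omega(u)=O(u^a)$ at $0$ for some $a>0$, then $r$ decays geometrically. If $k^{-1}\log(1/R(k))$ eventually decreases to $0$, then $r(n)=R(n)$ for large $n$. For example, $\omega(u)=(\log1/u)^{-a}$ near $0$, with $a>1$, gives $r(n)\asymp n^{-(a-1)/s}$. A rate of the form $\rho^{\sqrt n}$ corresponds to $\omega(u)=\exp(-\sqrt{\log1/u})$.
\end{rem}

\begin{rem}\label{R3}
Call a family $(D_t)_t$ of measurable sets of states \emph{tame} if
\[
\lim_{K\to\infty}\ \sup_t\sup_{x\in D_t}\P_{t,x}\Big(\max_{0\le i<p}\|X_{t+i}\|>K\Big)=0.
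\]
For $p=1$ this says that $\|x\|$ is bounded on $\bigcup_tD_t$. Under (B1), the family $D_t=\{V\le K\}$ is tame. Call a solution \emph{bounded in probability} if $\sup_t\P(\|X_t\|>K)\to0$ as $K\to\infty$. Given finitely many such solutions and $\eta>0$, there is a tame family with $\sup_t\P(X_t\notin D_t)\le\eta$ for each of them.
\end{rem}

\subsection{Definition of the coupling}\label{S21}

Fix a tame family $(D_t)_t$, thresholds $K_1,\dots,K_{p-1}$, and integers $0=n_0<n_1\le n_2\le\cdots$ tending to infinity. Two copies $(Y_t,X_t)_t$ and $(Y'_t,X'_t)_t$ start at some time $k$. They \emph{wait}, making independent steps, until both states lie in $D_t$. At such a time $t$ a \emph{trial} begins. It has two stages.
\begin{enumerate}
\item For $i=0,\dots,p-2$, draw $(Y_{t+i},Y'_{t+i})$ from a maximal coupling of the two conditional laws. The trial fails if the two values differ or if $\|X_{t+i+1}\|\vee\|X'_{t+i+1}\|>K_{i+1}$.
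\item For $j=0,1,\dots$, consider the block of times $t+p-1+i$ with $n_j\le i<n_{j+1}$. Draw all observations in this block at once, from a maximal coupling of the two conditional laws of the block. The trial fails at the end of the block if the two vectors differ. Empty blocks are skipped.
\end{enumerate}
After a failure the copies wait again, possibly for zero steps, and then begin the next trial. The \emph{duration} $T$ of a trial is the number of observations drawn in it. If $T=\infty$, the observations of the two copies agree forever.

The length of each block is known before the block is drawn, and each copy draws it from its own conditional law. Hence each copy is a solution of \eqref{model}.

\subsection{A first look at the coupling}\label{S22}

Let $p=q=1$, assume (A2) and (A3), and take $D_t=[0,K]$ and $n_j=j$. After $i$ agreements within a trial, the two parameters differ by at most $Kc^i$. Therefore
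\begin{equation}\label{simple}
\P(T=\infty)\ge e^{-\delta K/(1-c)},\qquad \P(k<T<\infty)\le\frac{\delta Kc^k}{1-c}.
\end{equation}
So the number of failed trials and their durations have geometric tails, and the same is true of their total duration $S$. If the final trial has not begun within $n$ steps, then $S\ge n/3$, or one of the copies has spent at least $n/3$ steps above $K$. Under (A1) the second event is exponentially unlikely when $K$ is large. This is the reason for \eqref{geo}.

For a general modulus the probabilities of a mismatch at single steps need not be summable. We then choose the blocks so that the bound on the failure probability halves from one block to the next.

\subsection{Main results}\label{S23}

\begin{lem}\label{L1}
Suppose that (B2), (B3) and (D) hold, and let $(D_t)_t$ be tame. One can choose the $K_i$ and $n_j$, together with constants $\eps>0$ and $C_0,L_0<\infty$, so that every trial satisfies, whatever its starting time and states,
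\[
\P(T=\infty)\ge\eps,\qquad \P\big(n\le\lceil T/L_0\rceil<\infty\big)\le C_0\,r(n)\quad\text{for all }n\in\N.
\]
\end{lem}

Let $N_{k,n}$ be the number of $t\in[k,k+n)$ with $X_t\notin D_t$, and define $N'_{k,n}$ in the same way for the second copy.

\begin{prop}\label{P1}
Under the assumptions of Lemma~\ref{L1} there are $C,L<\infty$ such that, for all $k$ and $n$ and every joint law of $(X_k,X_k')$,
\[
\P(Y_t\ne Y'_t\text{ for some }t\ge k+n-1)\le\P(N_{k,n}\ge n/3)+\P(N'_{k,n}\ge n/3)+Cr(n/L).
\]
\end{prop}

\begin{cor}\label{C1}
A homogeneous model satisfying (B2), (B3) and (D) has, in law, at most one stationary solution, and such a solution is ergodic. If (B1) also holds, a stationary solution exists and satisfies $\E\vp(V(X_0))\le b$.
\end{cor}

Our main upper bounds do not require homogeneity or stationarity.

\begin{thm}\label{T1}
Suppose that (B2), (B3) and (D) hold.
\begin{itemize}
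\item[(i)] Every solution that is bounded in probability is absolutely regular.
\item[(ii)] If (B1) holds and $\sup_t\E\vp(V(X_t))<\infty$, then there are $C,L<\infty$ such that
\[
\beta_n\le C\Big(\frac1{\vp(G(n/20))}+r(n/L)\Big)\quad\text{for all }n\in\N.
\]
If $\vp$ is linear, then $\beta_n\le Cr(n/L)$ for suitable $C$ and $L$.
\item[(iii)] If (A1)--(A3) hold and $\sup_t\E V_0(X_t)<\infty$, then $\beta_n\le C\rho^n$ for some $C<\infty$ and $\rho<1$. This covers the stationary solution of a homogeneous model, and every solution on $\N_0$ with $\E V_0(X_0)<\infty$.
\end{itemize}
\end{thm}

The function $\vp\circ G$ is the rate that Douc, Fort, Moulines and Soulier (2004) obtained for irreducible Markov chains. For $\vp(v)=v^a$ with $0<a<1$, the first term in (ii) has order $n^{-a/(1-a)}$.

\begin{rem}
Boundedness in probability cannot be dropped from (i). The Poisson model $\lambda_t=2Y_{t-1}+1$, $\lambda_0=1$, satisfies (A2) and (A3). The martingale $2^{-t}(\lambda_t+1)$ is bounded in $L^2$ and has a nondegenerate limit, so the tail $\sigma$-field of $(Y_t)_t$ is not trivial.
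\end{rem}

The next theorem shows that neither (D) nor the rate $r$ can be improved, for any modulus.

\begin{thm}\label{T2}
Let $s\in\{1,2\}$ and let $\omega$ be any modulus. There is a homogeneous model with $p=q=1$, countably many possible observations and $\Lambda\subseteq[0,\infty)$ that satisfies (A1), (A2) and (B3), and that has a stationary solution with
\[
\beta_n\ge r(Ln)/C\quad\text{for all }n\in\N,
\]
where $C,L<\infty$. In particular, this solution is not absolutely regular if (D) fails. If $\omega$ is concave on $[0,1]$, one can take $\Lambda=[0,\infty)$.
\end{thm}

We return to the original conditions. Fix $c,\kappa\in(0,1)$ and $a_0,\delta>0$. Consider all homogeneous models with $p=q=1$ and $\Lambda=[0,\infty)$ that satisfy (A1)--(A3) with these constants and with $V_0(\lambda)=\lambda$. Let $\rho^*$ be the supremum of $\limsup_n\beta_n^{1/n}$ over their stationary solutions. Recall that $\tau(x)=1/\log(1/x)$, and measure the strength of the feedback by
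\[
m=\frac{\delta a_0}{1-\kappa}.
\]

\begin{thm}\label{T3}
Let $c$ and $\kappa$ be fixed.
\begin{itemize}
\item[(i)] For all $m>0$ we have $\tau(c)+\tau(\kappa)\le\tau(\rho^*)<\infty$, and $\tau(\rho^*)\to\tau(c)+\tau(\kappa)$ as $m\to0$.
\item[(ii)] There is $C=C(c,\kappa)$ such that, for all large $m$,
\[
\tfrac14\,e^{m/(1-c)}\le\tau(\rho^*)\le Cm^4e^{m/(1-c)}.
\]
\end{itemize}
\end{thm}

In Theorems~\ref{T2} and~\ref{T3}, optimality refers to the whole class described by the assumptions. A particular family $Q$ may give faster mixing. We do not determine $\rho^*$ exactly for intermediate $m$, nor the best constant $L$ in Theorem~\ref{T1}.

\subsection{Some applications in statistics}\label{S24}

Theorem~\ref{T1}(iii) applies to every model covered by Doukhan and Neumann (2019), including threshold GARCH and threshold Poisson autoregressions of any order. For the stationary solution, the functional central limit theorem of Doukhan, Massart and Rio (1994) now holds for $g(Y_t)$ as soon as $\E[g^2(Y_0)\log_+|g(Y_0)|]<\infty$. The rate $\rho^{\sqrt n}$ required the square of this logarithm. The Bernstein inequality of Merlev\`ede, Peligrad and Rio (2009) for geometrically mixing sequences also becomes available.

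Condition (B3) admits further families. The Gaussian location family $\mathcal N(\lambda,1)$ violates (A3), but satisfies (B3) with $s=2$ and $\omega(u)=u^2/8$. Under (B1) with linear $\vp$ and (B2), the stationary solution is again geometrically absolutely regular.

\section{Proofs}\label{S3}

The letter $C$ denotes constants that may change from line to line. We use two standard properties of the affinities. First,
\begin{equation}\label{aff}
A_1\le A_2,\qquad \TV\le(1-A_s^s)^{1/s},\qquad A_1\ge A_2^2/2.
\end{equation}
Second, for probability measures $\mu,\mu'$ and kernels $P,P'$,
\begin{equation}\label{chain}
A_s(\mu\otimes P,\mu'\otimes P')\ge A_s(\mu,\mu')\inf_yA_s(P(y,\cdot),P'(y,\cdot)).
\end{equation}
This follows by writing the joint densities as products.

\begin{proof}[Proof of Remarks~\ref{R2} and~\ref{R3}]
The sequence $l(k)=1\vee\log(1/R(k))$ is nondecreasing, and $\psi(n)=n\min_{k\le n}l(k)/k$. Hence $\psi(n)/n$ is nonincreasing, and
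\[
\psi(n+1)=\min\{(1+1/n)\psi(n),\,l(n+1)\}\ge\psi(n).
\]
The other statements of Remark~\ref{R2} are read off from the same formula for $\psi$.

Under (B1) we have $\E_{t,x}V(X_{t+i})\le V(x)+ib$, so sublevel sets of $V$ are tame by Markov's inequality. For solutions that are bounded in probability, put $M_t=\max_{0\le i<p}\|X_{t+i}\|$. Choose $k_j$ with $\sup_t\P(M_t>k_j)\le\eta2^{-j}/j$ for each solution, and let
\[
D_t=\{x\colon\P_{t,x}(M_t>k_j)\le1/j\text{ for all }j\ge1\}.
\]
This family is tame, and Markov's inequality gives $\P(X_t\notin D_t)\le\sum_j\eta2^{-j}=\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L1}]
\emph{First stage.} By tameness there is $K_0>0$ with $\|x\|\le K_0$ on all $D_t$. Put $\pi_0=1$. Recursively, put $\pi_{i+1}=\pi_ie^{-2\omega(2K_i)}/4$, and choose $K_{i+1}>0$ so that
\[
\P_{t,x}(\|X_{t+i+1}\|>K_{i+1})\le\pi_{i+1}/2\quad\text{for all }t\text{ and }x\in D_t.
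\]
Suppose that the trial survives $i$ steps with probability at least $\pi_i$. On this event, by (B3) and \eqref{aff}, the next observations agree with conditional probability at least $e^{-2\omega(2K_i)}/2$. So the trial survives $i+1$ steps with probability at least $2\pi_{i+1}-\pi_{i+1}$. Thus the first stage is completed with probability at least $\pi_{p-1}$. The two states then have equal $Y$-components and differ by at most $2K_{p-1}$.

\emph{Second stage.} Put
\[
\Omega(k)=\sum_{i\ge k}\omega(2MK_{p-1}\gamma^i),\qquad u(k)=(s\Omega(k))^{1/s}.
\]
Since $\omega$ is monotone, $\Omega(k)\le\tau(\gamma)\int_0^{2MK_{p-1}\gamma^{k-1}}\omega(v)\,dv/v$, which is finite by (D). Suppose that the first $k$ observations of this stage agree. By (B2), (B3) and \eqref{chain}, the two conditional laws of any number of further observations have $A_s\ge e^{-\Omega(k)}$. By \eqref{aff}, their total variation distance is at most
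\[
(1-e^{-s\Omega(k)})^{1/s}\le u(k).
\]
Define $\eps_0>0$ by $1-\eps_0=(1-e^{-s\Omega(0)})^{1/s}$, and let
\[
n_j=\min\{k\ge1\colon u(k)\le\eps_02^{-j-1}\},\qquad j\ge1.
\]
Block $0$ fails with probability at most $1-\eps_0$, and block $j\ge1$ with probability at most $\eps_02^{-j-1}$. Hence $\P(T=\infty)\ge\pi_{p-1}\eps_0/2=:\eps$.

Let $n\ge n_1$. If $p-1+n<T<\infty$, the trial failed in a block $j\ge1$ with $n_{j+1}>n$. Every such $j$ satisfies $\eps_02^{-j-1}<2u(n)$. Summing the geometric series gives
\[
\P(p-1+n<T<\infty)\le4u(n).
\]
By the integral bound for $\Omega$, there is an integer $L_1\ge n_1$ with $u(L_1n)\le CR(n)$ for all $n\ge1$. Let $L_0=2L_1+p$. If $\lceil T/L_0\rceil\ge n\ge2$, then $T>p-1+L_1n$. The second claim follows, because $1\wedge CR(n)\le(C\vee e)r(n)$ and $r(1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $T_1,T_2,\dots$ be the durations of the trials, with $T_i=\infty$ if the $i$th trial never begins. Let $S$ be the sum of the finite $T_i$. Each time in $[k,k+n)$ is a waiting time, belongs to a failed trial, or belongs to a trial of infinite duration. There are at most $N_{k,n}+N'_{k,n}$ waiting times. Hence $Y_t=Y'_t$ for all $t\ge k+n-1$, unless
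\[
S+N_{k,n}+N'_{k,n}\ge n.
\]
It remains to show that $\P(S\ge n/3)\le Cr(n/L)$.

Put $\bar T_i=\lceil T_i/L_0\rceil$. By Lemma~\ref{L1} and the monotonicity of $\psi$, we have $\P(\psi(\bar T_i)>x,\,T_i<\infty)\le C_0e^{-x}$ for $x\ge0$, conditionally on the past of the $i$th trial. With the same conditioning and $a=1+2C_0/\eps$,
\[
\E\big[e^{\psi(\bar T_i)/a};T_i<\infty\big]\le1-\eps+\frac{C_0}{a-1}=1-\frac\eps2.
\]
Summing over the possible numbers of failed trials gives
\begin{equation}\label{expmom}
\E\exp\Big(\frac1a\sum_{i\colon T_i<\infty}\psi(\bar T_i)\Big)\le\frac2\eps.
\end{equation}
Let $l\in\N$. The expected number of trials is at most $1/\eps$, so some finite $\bar T_i$ is at least $l$ with probability at most $C_0r(l)/\eps$. If none is, then $\psi(\bar T_i)\ge\bar T_i\psi(l)/l$ for all finite $\bar T_i$, by Remark~\ref{R2}. In that case $S\ge aL_0l$ makes the exponent in \eqref{expmom} at least $\psi(l)$. By Markov's inequality,
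\[
\P(S\ge aL_0l)\le(C_0+2)r(l)/\eps.
\]
For $n\ge L:=6aL_0$, take $l=\lceil n/L\rceil$. Smaller $n$ are covered by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Fix $\lambda_*\in\Lambda$. Let $\lambda_t^{[k]}$ be the value at time $t$ of the recursion started at time $t-k$, with the true observations and with all $\lambda$-components equal to $\lambda_*$. It is a function of $Y_{t-k-p+1},\dots,Y_{t-1}$. By (B2), every solution satisfies
\begin{equation}\label{filter}
|\lambda_t-\lambda_t^{[k]}|\le M\gamma^k(\|X_{t-k}\|+|\lambda_*|).
\end{equation}

\emph{Uniqueness and ergodicity.} Couple two stationary solutions, using the tame family of Remark~\ref{R3}. By Proposition~\ref{P1} and stationarity, the laws of their observation processes are within $6\eta+Cr(n/L)$ in total variation, for every $n$. So these laws are equal. By \eqref{filter}, $\lambda_t^{[k]}\to\lambda_t$ in probability. Thus $\lambda_t$ is the same function of the past observations in both solutions, and the joint laws are equal. The observation process is absolutely regular by Theorem~\ref{T1}(i), whose proof does not use this corollary. Hence it is ergodic, and so is the joint process.

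\emph{Existence.} Fix a state $x$, and let $\mu_j=j^{-1}\sum_{k<j}\P_{0,x}(X_k\in\cdot)$. Summing (B1) gives $\int\vp(V)\,d\mu_j\le V(x)+b$. Let $\P^j$ be the law of the solution with $X_0\sim\mu_j$. Let $\nu_j$ be the law of its observation process, and let $\theta$ be the shift. Then
\[
\TV(\theta^n\nu_j,\nu_j)\le n/j,\qquad \TV(\P^j(X_n\in\cdot),\mu_j)\le n/j.
\]
By Proposition~\ref{P1} and Lemma~\ref{L2} below, $\sup_{i,j}\TV(\theta^n\nu_i,\theta^n\nu_j)\to0$ as $n\to\infty$. Therefore $(\nu_j)_j$ is a Cauchy sequence in total variation. Its limit $\nu$ is shift invariant, and we extend it to the time set $\Z$.

The variable $\|X_0\|$ is tight under the $\mu_j$. So by \eqref{filter} there are $\eta_k\to0$ with
\[
\limsup_{j\to\infty}\P^j(|\lambda_t-\lambda_t^{[k]}|>\eta_k)\le\eta_k\qquad(t\ge k+p).
\]
Consequently $\nu(|\lambda_t^{[k]}-\lambda_t^{[l]}|>\eta_k+\eta_l)\le\eta_k+\eta_l$. Under $\nu$, the variables $\lambda_t^{[k]}$ therefore converge in probability to some $\lambda_t\in\Lambda$. For $k\ge q$,
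\[
\lambda_{t}^{[k]}=f(Y_{t-1},\dots,Y_{t-p};\lambda_{t-1}^{[k-1]},\dots,\lambda_{t-q}^{[k-q]}),
\]
and by (B2) the map $f$ is continuous in its last $q$ arguments. So the limit satisfies the recursion.

Let $B$ be an event that depends on finitely many observations before time $t$, and let $A$ be a measurable set. After a shift of time we may compare with $\P^j$. Using $\TV(Q(\lambda),Q(\lambda'))\le\sqrt{2\omega(|\lambda-\lambda'|)}$ and letting $j\to\infty$, we get
\[
\big|\nu(B\cap\{Y_t\in A\})-\E_\nu[Q(\lambda_t^{[k]})(A);B]\big|\le\eta_k+\sqrt{2\omega(\eta_k)}.
\]
As $k\to\infty$ this shows that $Y_t\mid\mathcal F_{t-1}\sim Q(\lambda_t)$.

Finally, write $V=V(X_0)$. Stationarity, (B1) and Jensen's inequality give
\[
\E\big[(V-\vp(V)+b)\wedge K-V\wedge K\big]\ge0.
\]
The integrand is at most $b$ and tends to $b-\vp(V)$ as $K\to\infty$. Fatou's lemma gives $\E\vp(V)\le b$.
\end{proof}

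\begin{proof}[Proof of Theorem~\ref{T1}]
Start the coupling from independent copies $X_k,X_k'$ of the state of the given solution at time $k$. Given $X_k$, the first copy has the conditional law of the future given $\mathcal F_{k-1}$, while the second has the unconditional law. The coupling inequality and Proposition~\ref{P1} give
\begin{equation}\label{master}
\beta_n\le2\sup_k\P(N_{k,n}\ge n/3)+Cr(n/L).
\end{equation}
For (i), take the family of Remark~\ref{R3}. By Markov's inequality, $\limsup_n\beta_n\le6\eta$, and $\eta$ is arbitrary.

For (ii), insert Lemma~\ref{L2} into \eqref{master}. If $\vp$ is linear, the first term decays geometrically. It is absorbed by $r(n/L)\ge r(1)^{\lceil n/L\rceil}$ once $L$ is large enough.

The bound in (iii) now follows from Remarks~\ref{R1} and~\ref{R2}. The moment condition holds for the stationary solution by Corollary~\ref{C1}, and for solutions on $\N_0$ by iterating (A1).
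\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{The model.} Identify a point $\lambda=\sum_{i\ge1}2d_i3^{-i}$ of the Cantor set with its string of digits $d_i\in\{0,1\}$. Each observation has a \emph{type} $j\in\N$ and a \emph{sign} $\xi=\pm1$. Its code word consists of $j-1$ ones, a zero, and the digit $(1+\xi)/2$. Let $f(y;\lambda)$ be obtained by putting the code word of $y$ in front of the string of $\lambda$. Then $f(y;\lambda)=f(y;0)+3^{-j-1}\lambda$, so (A1) and (A2) hold. Put
\[
\ell_j=90\cdot2^j,\qquad w_j=\omega(3^{-\ell_j}),\qquad
\eps_j^s=\tfrac1{20}\min\{1,\,2^j(w_j-w_{j+1})\}.
\]
Read the string of $\lambda$ as a sequence of code words. Let $\sigma_j(\lambda)$ be the sign of the first word of type $j$ if that word ends within the first $\ell_j$ digits, and let $\sigma_j(\lambda)=0$ otherwise.

To sample from $Q(\lambda)$, draw a type $J$ with $\P(J=j)=2^{-j}$, and then a \emph{flag} $I\in\{0,1\}$ with $\P(I=1\mid J=j)=\eps_j$. If $I=1$ and $\sigma_J(\lambda)\ne0$, set $\xi=\sigma_J(\lambda)$. Otherwise let $\xi$ be a fair sign. The observation is $(J,I,\xi)$ if $s=1$, and $(J,\xi)$ if $s=2$.

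Suppose that $\lambda$ and $\lambda'$ first differ in digit $k$. Then $|\lambda-\lambda'|\ge3^{-k}$, and $\sigma_j(\lambda)=\sigma_j(\lambda')$ whenever $\ell_j<k$. Given $J=j$, the two laws have $1-A_s\le\eps_j^s$. For $s=1$ this holds because they agree on $\{I=0\}$. For $s=2$ it holds because two laws on $\{\pm1\}$ with means in $\{0,\pm\eps_j\}$ have $A_2\ge(1-\eps_j^2)^{1/2}$. Therefore
\begin{equation}\label{mod}
1-A_s(Q(\lambda),Q(\lambda'))\le\sum_{j\colon\ell_j\ge k}2^{-j}\eps_j^s\le\tfrac1{20}\big(1\wedge\omega(|\lambda-\lambda'|)\big).
\end{equation}
Since $(1\wedge x)/2\le1-e^{-x}$, condition (B3) holds on the Cantor set.

If $\omega$ is concave on $[0,1]$, extend $f$ by the affine formula above. Interpolate $Q$ linearly on the gaps of the Cantor set, and put $Q(\lambda)=Q(1)$ for $\lambda>1$. Joint convexity of $1-A_s$ and concavity of $1\wedge\omega$ show that the outer inequality in \eqref{mod} holds within each closed gap. Since $(1-A_s)^{1/s}$ is a metric, it holds everywhere with $9/20$ in place of $1/20$. This still gives (B3).

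\emph{A stationary solution.} Let $(J_t,I_t)_{t\in\Z}$ be i.i.d. Call two consecutive times $t<t'$ of type $j$ \emph{linked} if $I_{t'}=1$ and $\sum_{t\le v<t'}(J_v+1)\le\ell_j$. The maximal chains of linked times are finite, because $\eps_j<1$. Give them independent fair signs, and let $\lambda_t$ encode $Y_{t-1},Y_{t-2},\dots$. This is a stationary solution.

Fix $n$. Let $U_j$ be the sign at the last time $\le0$ of type $j$, and $U_j'$ the sign at the first time $\ge n$ of type $j$. Reversing all signs preserves the law of the past. Hence
\begin{equation}\label{test}
\E Z\le2\|Z\|_\infty\beta_n
\end{equation}
for every function $Z$ of $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge n}$ that changes sign when all past signs are reversed.

For a given $j$, consider the blocks $B_i=((i-1)2^j,i2^j]$. Call a block \emph{short} if $\sum_{v\in B_i}(J_v+1)\le30\cdot2^j$. Since $\E(J+1)=3$, a block is short with probability at least $9/10$. It contains exactly one time of type $j$ with probability at least $1/e$, and none with probability at least $1/4$. So it is short with exactly one such time with probability at least $1/4$, and short with none with probability at least $1/8$.

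\emph{Types with $2^j<n$.} Let $h=\lceil n/2^j\rceil+1$. Suppose that each of $B_0,\dots,B_h$ is short and contains exactly one time of type $j$, and that these times are flagged. Then the times defining $U_j$ and $U_j'$ lie in one chain. As $h+1\le4n/2^j$, inequality \eqref{test} gives
\begin{equation}\label{low1}
(\eps_j/4)^{4n/2^j}\le\E[U_jU_j']\le2\beta_n,\qquad\text{and so}\qquad\eps_j\le8\beta_n^{2^j/(4n)}.
\end{equation}

\emph{Types with $2^j\ge n$.} Let $E_j$ be the event that $B_0,B_1,B_2$ are short and contain $1,0,1$ times of type $j$, respectively. Then $\P(E_j)\ge1/128$. On $E_j$, the times defining $U_j$ and $U_j'$ are linked exactly when the later one is flagged. Since $\eps_j^s\le1/20$, there is a finite set $F$ of these types such that $\Sigma=\sum_{j\in F}\eps_j^s$ satisfies
\[
\tfrac14\min\Big\{1,\sum_{2^j\ge n}\eps_j^s\Big\}\le\Sigma\le\tfrac12.
\]
We may assume that $\Sigma>0$.

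For $s=1$, put $Z=U_jU'_j$ if $j$ is the only type in $F$ whose first time $\ge n$ is flagged, and put $Z=0$ if there is no such type. Then
\[
\E Z\ge\sum_{j\in F}\P(E_j)\,\eps_j(1-\Sigma)\ge\Sigma/256.
\]

For $s=2$, put $a_j=\eps_j/\sqrt\Sigma$ and $Z=\operatorname{Im}\prod_{j\in F}(1+\mathrm ia_jU_jU_j')$, so that $|Z|\le\sqrt e$. Given $(J_t)_t$, the products $U_jU_j'$ are independent. Their means $\mu_j$ lie in $[0,\eps_j]$ and equal $\eps_j$ on $E_j$. As $\sum_ja_j\mu_j\le1$,
\[
\E[Z\mid(J_t)_t]=\operatorname{Im}\prod_j(1+\mathrm ia_j\mu_j)\ge\sin\Big(\sum_j\arctan(a_j\mu_j)\Big)\ge\tfrac12\sum_ja_j\mu_j.
\]
Thus $\E Z\ge\sqrt\Sigma/256$. In both cases \eqref{test} yields
\begin{equation}\label{low2}
1\wedge\Big(\sum_{2^j\ge n}\eps_j^s\Big)^{1/s}\le C\beta_n.
\end{equation}

\emph{Comparison with $r$.} Put $x_k=R(k)\wedge e^{-1}$. For $k\ge360$, choose $j\ge1$ with $2\ell_j\le k<4\ell_j$. Since $e^{-k}\le3^{-\ell_j}$ and $w_i\to0$,
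\[
R(k)^s\le100\sum_{i\ge j}2^iw_i\le200\sum_{i\ge j}2^i(w_i-w_{i+1}).
\]
Hence $x_k\le C\big(1\wedge(\sum_{i\ge j}\eps_i^s)^{1/s}\big)$. The types with $2^i\ge n$ are controlled by \eqref{low2}. For the other types, let $v=\beta_n^{2^j/(4n)}$. By \eqref{low1}, they contribute at most $1\wedge8\sum_{l\ge1}v^l\le16v$. As $2^j>k/360$, there is $C_1\ge1$ with
\[
x_k\le C_1\max\big\{\beta_n,\ \beta_n^{k/(1440n)}\big\}.
\]
Let $L\ge1440(1+\log C_1)$ be an integer, and let $k\le Ln$. If the first term is the larger one, then $x_k^{Ln/k}\le x_k\le C_1\beta_n$. Otherwise, since $x_k\le e^{-1}$,
\[
x_k^{1+\log C_1}\le x_k/C_1\le\beta_n^{k/(1440n)},
\]
and so $x_k^{Ln/k}\le\beta_n$.

For $k<360$ we have $x_k^{Ln/k}\le e^{-Ln/360}$. Some $\eps_j$ is positive. For this $j$, \eqref{low1} and the monotonicity of $\beta_n$ give $e^{-Ln/360}\le C\beta_n$ for all $n$, provided that $L$ is large. Taking the maximum over $k\le Ln$ proves that $r(Ln)\le C\beta_n$.
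\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Replacing $\lambda$ by $\delta\lambda$, we may assume that $\delta=1$ and $a_0=(1-\kappa)m$. Constants $C$ do not depend on $m$ or on the model.

\emph{Upper bounds.} Use the coupling of Subsection~\ref{S22} with some $K\ge m$. For a trial started at time $0$, let $\Theta$ be the time at which the next trial starts, with $\Theta=\infty$ if $T=\infty$. Let $h_n(\lambda,\lambda')$ be the probability that two independent copies started from $\lambda,\lambda'$ are never both in $[0,K]$ at the times $0,\dots,n$. Put $W=\lambda+\lambda'$ and $W_k=\lambda_k+\lambda_k'$.

By (A1), $\E W_k\le2K$ for all $k$. If $T\le k\le n<\Theta$, the copies wait at all times $k,\dots,n$. So \eqref{simple} gives
\begin{equation}\label{cycle}
\P(n<\Theta<\infty)\le\frac{Kc^k}{1-c}+\E h_{n-k}(\lambda_k,\lambda_k')\qquad(0\le k\le n).
\end{equation}
For $z>1$, let $\Gamma(z)$ be the supremum over all starting points in $[0,K]^2$ of
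\[
\E[z^\Theta;\Theta<\infty]=\P(\Theta<\infty)+(z-1)\sum_{n\ge0}z^n\P(n<\Theta<\infty).
\]
Now start the copies independently from the stationary law, which has mean at most $m$. Let $\zeta$ be the first waiting time and $\zeta^*$ the starting time of the final trial. If $\Gamma(z)<1$ and $\E z^\zeta<\infty$, then $\E z^{\zeta^*}\le\E z^\zeta/(1-\Gamma(z))<\infty$. It follows that $\beta_n=O(z^{-n})$.

\emph{Small $m$.} Fix $\kappa_1\in(\kappa,1)$. Let $K=\sqrt m$, with $m$ so small that $\kappa+2\sqrt m\le\kappa_1$. Outside $[0,K]^2$ we have $W>K$, and hence $\E W_1\le\kappa W+2m\le\kappa_1W$. Thus $h_n\le\kappa_1^nW/K$. Put $\tau_1=\tau(c)+\tau(\kappa_1)$, and take $k=\lfloor n\tau(c)/\tau_1\rfloor$ in \eqref{cycle}. Together with \eqref{simple}, this gives
\[
\P(n<\Theta<\infty)\le\min\{K/(1-c),\ Ce^{-n/\tau_1}\}.
\]
For $1<z<e^{1/\tau_1}$, dominated convergence shows that $\Gamma(z)\to0$ as $m\to0$, uniformly over the models. Also $\E z^\zeta<\infty$, because $z<1/\kappa_1$. Letting $z\uparrow e^{1/\tau_1}$ and then $\kappa_1\downarrow\kappa$ gives $\limsup_{m\to0}\tau(\rho^*)\le\tau(c)+\tau(\kappa)$.

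\emph{Large $m$.} Let $K=m+1$ and $\eta=1/(10K)$, and let $\ell$ be the smallest integer with $\kappa^\ell\le\eta$. A copy started from $\lambda$ has $\E\lambda_\ell\le m+\eta\lambda$, so $\P(\lambda_\ell\le K)\ge(1-\eta\lambda)_+/K$. Two independent copies are therefore both in $[0,K]$ at time $\ell$ with probability at least $(1-\eta W)/K^2$. Hence
\[
\E\Big[1+\frac{W_\ell}{4K^3};\ \lambda_\ell\vee\lambda_\ell'>K\Big]
\le1-\frac{1-\eta W}{K^2}+\frac{2m+\eta W}{4K^3}
\le\Big(1-\frac1{2K^2}\Big)\Big(1+\frac W{4K^3}\Big).
\]
Iterating gives $h_n\le2(1+W/(4K^3))e^{-n/(2K^2\ell)}$. Since $\ell=O(\log K)$, the choice $k=\lfloor n/2\rfloor$ in \eqref{cycle} yields $\P(n<\Theta<\infty)\le CKe^{-n/K^3}$ for large $m$. For $1<z\le e^{1/(2K^3)}$ we obtain $\E z^\zeta<\infty$ and
\[
\Gamma(z)\le1-e^{-K/(1-c)}+C(z-1)K^4.
\]
The choice $z=1+e^{-K/(1-c)}/(2CK^4)$ proves the upper bound in (ii). The class of models increases with $m$, so $\rho^*<1$ for every $m$.

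\emph{Lower bound in (i).} We construct a model that stores a sign, first in a small deviation of $\lambda$ that contracts at rate $c$, and then in a large value of $\lambda$ that descends at rate $\kappa$.

Fix $\eta\in(0,1)$, and put $\alpha=\tau(\eta)$ and $a=\min(a_0/4,1/\alpha)$. Let $g_i^+=h\kappa^{-i}$ and $g_i^-=h\kappa^{1/2-i}$ for $i\ge1$. Here $h$ is so large that consecutive points of
\[
2a<g_1^-<g_1^+<g_2^-<g_2^+<\cdots
\]
are at least $1/\alpha$ apart. For large $j$, let $\ell$ be the largest integer with $\alpha ac^jg_\ell^+\le a_0/2$. Then $\ell/j\to\tau(\kappa)/\tau(c)$ as $j\to\infty$. The observations are $0,\pm1,\dots,\pm(\ell+2)$, and
\[
f(0;\lambda)=a+c(\lambda\wedge2a-a),\qquad f(\pm1;\lambda)=f(\pm2;\lambda)=a\pm a,\qquad f(\pm(i+2);\lambda)=g_i^\pm
\]
for $1\le i\le\ell$.

For $|x|\le a$, let $Q^0(a+x)$ put mass $\alpha\min(|x|,ac^j)$ on $\sgn(x)(\ell+2)$ and the remaining mass on $0$. Let $Q^0(g_i^\pm)$ be the point mass at $\pm(i+1)$. Interpolate linearly between consecutive points of the list above, and keep $Q^0$ constant beyond $g_\ell^+$. Finally, let $Q(\lambda)$ put mass $\eta/2$ on each of $\pm1$, and otherwise equal $(1-\eta)Q^0(\lambda)$.

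Condition (A2) is clear. The map $Q^0$ is $\alpha$-Lipschitz in total variation, so
\[
\TV(Q(\lambda),Q(\lambda'))\le(1-\eta)(1\wedge\alpha|\lambda-\lambda'|)\le1-\eta^{\alpha|\lambda-\lambda'|}=1-e^{-|\lambda-\lambda'|}.
\]
This is (A3). For (A1), note that $f(y;\lambda)\le2a+g(y)$, where $g(\pm(i+2))=g_i^\pm$ and $g=0$ on $\{0,\pm1,\pm2\}$. The bound $\int g\,dQ^0(\lambda)\le\kappa\lambda+a_0/2$ holds on $[0,2a]$ by the choice of $\ell$, and at each $g_i^\pm$ by construction. It then holds everywhere by interpolation. Since $2a\le a_0/2$, (A1) follows.

Call $t$ a \emph{refresh time} if $|Y_t|=1$. In the stationary solution, each nonzero observation has the sign of the latest refresh. By symmetry, given $(|Y_t|)_t$, the signs at the refresh times are independent and fair. Hence
\[
2\beta_n\ge\E[\sgn Y_0\,\sgn Y_n]=\P\big(Y_0Y_n\ne0,\text{ no refresh time in }(0,n]\big).
\]
Start from $\lambda=a\pm a$. The next $N=j+\ell+1$ absolute values are $j$ zeros followed by $\ell+2,\ell+1,\dots,2$ with probability at least
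\[
\pi=(1-\eta)^N(1-c^j)^j\alpha ac^j,
\]
and the parameter is then back at $a\pm a$. So $2\beta_{lN}\ge\eta\pi^l$ for all $l$, and $\rho^*\ge\pi^{1/N}$. As $j\to\infty$, this bound tends to $(1-\eta)\exp\{-1/(\tau(c)+\tau(\kappa))\}$. Now let $\eta\to0$.

\emph{Lower bound in (ii).} Let $\eps=e^{-m/(1-c)}$, and consider the binary model
\[
Q(\lambda)(\{1\})=(1-\eps)e^{-(m-\lambda)_+},\qquad f(0;\lambda)=0,\qquad f(1;\lambda)=m-c(m-\lambda)_+.
\]
Conditions (A2) and (A3) are immediate. With $x=(m-\lambda)_+$, (A1) follows from $me^{-x}\le m-\kappa x$ on $[0,m]$. By convexity, this inequality holds as soon as $e^{-m}\le1-\kappa$.

The zeros of $(Y_t)_t$ form a renewal process. A gap exceeds $k$ with probability
\[
\bar F_k=(1-\eps)^k\eps^{1-c^k}=(1-\eps)^k(\eps+d_k),
\]
where $d_0=1-\eps$ and $0\le d_k=O(c^k)$ as $k\to\infty$. With $y=(1-\eps)z$, the function
\[
\bar F(z)=\sum_{k\ge0}\bar F_kz^k=\frac\eps{1-y}+\sum_{k\ge0}d_ky^k
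\]
extends meromorphically to $|y|<1/c$. Let $m$ be large. Then $\bar F$ tends to $-\infty$ as $y\downarrow1$, and it is at least $1/2-\eps>0$ at $y=1+2\eps<1/c$. So it has a zero $z_0>1$ with $\log z_0\le4\eps$.

Put $u_n=\P(Y_n=0\mid Y_0=0)$ and $u=\P(Y_0=0)>0$. The renewal equation gives
\[
\sum_{n\ge0}(u_n-u)z^n=\frac1{(1-z)\bar F(z)}-\frac u{1-z},
\]
and the right-hand side has a pole at $z_0$. Since $\beta_n\ge u|u_n-u|$, we get $\rho^*\ge1/z_0$. Hence $\tau(\rho^*)\ge1/(4\eps)$.
\end{proof}

\begin{lem}\label{L2}
Under (B1) there are $K,C<\infty$ such that, for $D_t=\{V\le K\}$, every solution satisfies
\[
\P(N_{k,n}\ge n/3)\le\frac{\E\vp(V(X_k))+C}{\vp(G(n/20))}\quad\text{for all }k,n.
\]
\end{lem}

\begin{proof}
The function $H=G^{-1}$ is concave, with $H'=1/\vp$. For $a\ge0$, the map $v\mapsto G(H(v)+a)$ is increasing and concave. Indeed, its derivative is
\[
\frac{\vp(G(H(v)+a))}{\vp(v)}=\exp\int_0^a\vp'(G(H(v)+w))\,dw,
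\]
which is nonincreasing in $v$.

Choose $v_0>0$ with $\vp(v_0)\ge10b$, and put $d(v)=(\vp(v)-b)/\vp(v+v_0)$. Then $d\ge-1/10$. Since $\vp$ is subadditive and unbounded, $d(v)\to1$ as $v\to\infty$. Choose $K\ge1$ with $d(v)\ge1/2$ for $v>K$. Write $V_t=V(X_t)$, and define
\[
a_k=0,\qquad a_{t+1}=(a_t+d(V_t))_+,\qquad\Psi_t=G(H(V_t+v_0)+a_t).
\]
The variable $a_{t+1}$ is $\mathcal F_{t-1}$-measurable. Jensen's inequality, (B1) and the concavity of $H$ give
\[
\E[\Psi_{t+1}\mid\mathcal F_{t-1}]\le G\big(H(V_t+v_0)-d(V_t)+a_{t+1}\big).
\]
If $a_t+d(V_t)\ge0$, the right-hand side equals $\Psi_t$. Otherwise $V_t\le K$ and $a_{t+1}=0$, so it is at most $B=G(H(K+v_0)+1/10)$. Therefore
\[
\E[\Psi_{k+n}\mid X_k]\le V_k+v_0+nB.
\]
On $\{N_{k,n}\ge n/3\}$ we have $a_{k+n}\ge n/6-n/15=n/10$. By Markov's inequality,
\[
\P(N_{k,n}\ge n/3\mid X_k)\le\min\Big\{1,\frac{V_k}{G(n/10)}\Big\}+\frac{(v_0+B)n}{G(n/10)}.
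\]
Concavity of $\vp$ gives $\min\{1,v/g\}\le\vp(v)/\vp(g)$. Moreover, $G(n/10)\ge(n/20)\vp(G(n/20))$, because $G'=\vp(G)$ is increasing. Taking expectations completes the proof.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bollerslev, T. (1986). Generalized autoregressive conditional heteroskedasticity. \emph{J. Econometrics} {\bf31}, 307--327.
\item Bressaud, X., Fern\'andez, R. and Galves, A. (1999). Decay of correlations for non H\"olderian dynamics. A coupling approach. \emph{Electron. J. Probab.} {\bf4}, paper 3.
\item Carrasco, M. and Chen, X. (2002). Mixing and moment properties of various GARCH and stochastic volatility models. \emph{Econometric Theory} {\bf18}, 17--39.
\item Davis, R. A. and Liu, H. (2016). Theory and inference for a class of nonlinear models with application to time series of counts. \emph{Statist. Sinica} {\bf26}, 1673--1707.
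\item Douc, R., Fort, G., Moulines, E. and Soulier, P. (2004). Practical drift conditions for subgeometric rates of convergence. \emph{Ann. Appl. Probab.} {\bf14}, 1353--1377.
\item Doukhan, P., Leucht, A. and Neumann, M. H. (2022). Mixing properties of non-stationary INGARCH(1,1) processes. \emph{Bernoulli} {\bf28}, 663--688.
\item Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf30}, 63--82.
\item Doukhan, P. and Neumann, M. H. (2019). Absolute regularity of semi-contractive GARCH-type processes. \emph{J. Appl. Probab.} {\bf56}, 91--115. arXiv:1711.04282.
\item Doukhan, P., Neumann, M. H. and Truquet, L. (2023). Stationarity and ergodic properties for some observation-driven models in random environments. \emph{Ann. Appl. Probab.} {\bf33}. arXiv:2007.07623.
\item Engle, R. F. (1982). Autoregressive conditional heteroscedasticity with estimates of the variance of United Kingdom inflation. \emph{Econometrica} {\bf50}, 987--1007.
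\item Gallesco, C., Gallo, S. and Takahashi, D. Y. (2018). Dynamic uniqueness for stochastic chains with unbounded memory. \emph{Stochastic Process. Appl.} {\bf128}, 689--706.
\item Gallesco, C. and Takahashi, D. Y. (2022). Mixing rates for potentials of non-summable variations. \emph{Ergodic Theory Dynam. Systems} {\bf42}. arXiv:2006.06824.
\item Hairer, M., Mattingly, J. C. and Scheutzow, M. (2011). Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} {\bf149}, 223--259.
\item Johansson, A. and \"Oberg, A. (2003). Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} {\bf10}, 587--601.
\item Johansson, A., \"Oberg, A. and Pollicott, M. (2012). Unique Bernoulli $g$-measures. \emph{J. Eur. Math. Soc.} {\bf14}, 1599--1615.
\item Kapica, R. and \'Sl\k{e}czka, M. (2011). Random iteration with place dependent probabilities. arXiv:1107.0707.
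\item Lu, Y. and Zhu, F. (2026). Stationary unit roots and inference in softplus INGARCH models. arXiv:2610.19421.
\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, IMS, 273--292.
\item Neumann, M. H. (2011). Absolute regularity and ergodicity of Poisson count processes. \emph{Bernoulli} {\bf17}, 1268--1284.
\item Neumann, M. H. (2021). Bootstrap for integer-valued GARCH$(p,q)$ processes. \emph{Statist. Neerlandica} {\bf75}, 343--363.
\item Truquet, L. (2020). Coupling and perturbation techniques for categorical time series. \emph{Bernoulli} {\bf26}, 3249--3279.
\end{list}

\end{document}
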